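# A direct proof of the Du–Rui branching rules for Ariki–Koike algebras

Claude

*Autonomous unpublished manuscript*

Du and Rui [DR2] realize the Specht modules of an Ariki–Koike algebra $\mathbf H_m^r$ as right ideals, and prove a standard basis theorem and a branching filtration for them. Their final theorem [DR2, (4.10)] assumes that the parameters are separated. It determines the homomorphisms from Specht modules and from simple modules into the restriction of a simple module. Their proof passes through the idempotents, the filtrations of projective modules and the Morita equivalence of [DR1], and then tracks restriction across that equivalence.

The purpose of this note is to prove that theorem, stated as (4.6) below, directly. Each module concerned is induced from a subspace on which $\mathbf H_m^r$ is seen through Hecke algebras of type $A$. We call such subspaces *primitive*. Homomorphisms are determined on them, and Fitting's lemma for one explicit operator finds all of them (4.3). The modular rule then follows at once. The same description gives short proofs of the other three main results of [DR2], which are (2.4), (3.2) and (4.4) here. Section 3 is not needed for Section 4.

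Several related results are known. The Morita equivalence was generalized by Dipper and Mathas [DM] using cellular bases, and Hu [H] related it to affine Hecke algebras. Ariki [A] obtained the socle of the restriction without separation, using canonical bases. For cell modules, the branching filtration is in [AM] and [M2].

The idea of viewing these modules as induced comes from the affine and graded theories [V], [KMR]. The triangularity used in (4.3) is the one behind the shuffle lemma (see [V, §5]). Lemma (2.1) is due to Du and Rui [DR1, (3.1), (3.4)]. We prove it afresh, keeping their idea of inspecting the top coefficient but replacing their inductions on $r$ by a double coset argument and a convexity argument. What is new is the shortened route: it needs no Morita equivalence, projective modules, cellular bases, affine Hecke algebras or Mackey theorem.

Like [DR2], we lift results from level $1$ to level $m$. The level $1$ results, including the theorem of Kleshchev and Brundan, are quoted and not reproved. The only facts quoted in level $m$ are the basis theorem and the commutation relations of [AK].

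## 1. Specht modules and primitive subspaces

Let $R$ be a commutative ring, $q\in R^\times$ and $u_1,\dots,u_m\in R$. The algebra $\mathbf H=\mathbf H_m^r$ has generators $T_0,\dots,T_{r-1}$, subject to the braid relations of type $B$ and
$$\prod_{k=1}^m(T_0-u_k)=0,\qquad (T_i-q)(T_i+1)=0\quad(i\ge1).$$
Let $\mathcal H=\mathcal H(r)$ be the subalgebra generated by $T_1,\dots,T_{r-1}$. Modules are right modules, and permutations act on the right. For $i\le n$ put $T_{i,n}=T_iT_{i+1}\cdots T_{n-1}$, so that $T_{n,n}=1$.

Put $L_1=T_0$ and $L_{i+1}=q^{-1}T_iL_iT_i$. By [AK, (3.3), (3.10)], the $L_i$ commute, and the elements
$$L^\gamma T_w=L_1^{\gamma_1}\cdots L_r^{\gamma_r}T_w\qquad(0\le\gamma_i<m,\ w\in\mathfrak S_r)$$
form a basis of $\mathbf H$. For a polynomial $f$ in the $L$'s and $i\geq 1$, the relations give
$$T_if=f^{s_i}T_i+(q-1)L_{i+1}\frac{f-f^{s_i}}{L_{i+1}-L_i},\tag{1.1}$$
where the division is performed in the polynomial ring. In particular, $T_i$ commutes with $f$ if $f^{s_i}=f$. Induction on length gives
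$$T_wL_i\in L_{(i)w^{-1}}T_w+\sum_k\sum_{\ell(y)<\ell(w)}R\,L_kT_y.\tag{1.2}$$

A *type* of length $r$ is a word $c=(c_1\ge\dots\ge c_r)$ in the letters $1,\dots,m$. Its *blocks* are $B_k=\{i\mid c_i=k\}$. Let $\mathfrak S_c$ be the corresponding Young subgroup, with Hecke algebra
$$\mathcal H_c=\mathcal H(|B_1|)\otimes\dots\otimes\mathcal H(|B_m|).$$
Let $\mathcal D_c$ be the set of permutations that are increasing on each block. These are the distinguished right coset representatives of $\mathfrak S_c$. Write $cd$ for the word having $c_i$ in position $(i)d$. Then $d\mapsto cd$ is a bijection from $\mathcal D_c$ to the set of rearrangements of $c$.

If the letter $j$ occurs in $c$, put $e_j=\max B_j$ and let $c-j$ be the type obtained by deleting one $j$. The element $d\in\mathcal D_c$ with $cd=(c-j,\,j)$ has $T_d=T_{e_j,r}$. The braid relations give
$$T_{e_j,r}\,h=h^\sharp\, T_{e_j,r}\qquad(h\in\mathcal H_{c-j}),\tag{1.3}$$
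where $\sharp:\mathcal H_{c-j}\to\mathcal H_c$ is the standard inclusion on the $j$-th tensor factor and the identity on the others.

We now recall the Specht modules. For a composition $\nu$, put
$$x_\nu=\sum_{w\in\mathfrak S_\nu}T_w,\qquad y_\nu=\sum_{w\in\mathfrak S_\nu}(-q)^{-\ell(w)}T_w.$$
For a partition $\mu$ of $n$, let $\mathbf t^\mu$ and $\mathbf t_\mu$ be the tableaux filled along rows and down columns respectively, and define $w_\mu$ by $\mathbf t^\mu w_\mu=\mathbf t_\mu$. Put $z_\mu=x_\mu T_{w_\mu}y_{\mu'}$ and $S^\mu=z_\mu\mathcal H(n)$.

Let $\bar c$ be the reverse of the type $c$. Let $w_c$ be the permutation carrying the positions of each letter $k$ in $\bar c$ onto $B_k$, preserving their order. Put
$$\pi_c=\prod_{i=1}^r\prod_{k>\bar c_i}(L_i-u_k),\qquad \tilde\pi_c=\prod_{i=1}^r\prod_{k<c_i}(L_i-u_k),\qquad v_c=\pi_cT_{w_c}\tilde\pi_c.$$
In the notation of [DR2], these are $\pi_{\boldsymbol a}$, $\tilde\pi_{\boldsymbol a'}$ and $v_{\boldsymbol a}$. The element $\tilde\pi_c$ commutes with $\mathcal H_c$. If $\bar c_i=\bar c_{i+1}$, then $T_i$ commutes with $\pi_c$ and $T_iT_{w_c}=T_{w_c}T_{(i)w_c}$. Hence $T_iv_c=v_cT_{(i)w_c}$, and so $v_c\mathcal H_c\subseteq\mathcal Hv_c$.

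The type of an $m$-partition $\boldsymbol\lambda=(\lambda^{(1)},\dots,\lambda^{(m)})$ of $r$ is the type $c$ with $|B_k|=|\lambda^{(k)}|$. Let $\mathbf t^{\boldsymbol\lambda}$ be filled along rows starting from the first component, and $\mathbf t_{\boldsymbol\lambda}$ down columns starting from the last. Thus the $k$-th component of $\mathbf t_{\boldsymbol\lambda}$ is filled with $B_k$. Define $w_{\boldsymbol\lambda}$ by $\mathbf t^{\boldsymbol\lambda}w_{\boldsymbol\lambda}=\mathbf t_{\boldsymbol\lambda}$. The *Specht module* is $S^{\boldsymbol\lambda}=z_{\boldsymbol\lambda}\mathbf H$, where
$$z_{\boldsymbol\lambda}=x_{\boldsymbol\lambda}T_{w_{\boldsymbol\lambda}}y_{\boldsymbol\lambda'},\qquad x_{\boldsymbol\lambda}=\pi_c\,x_{\lambda^{(1)}\vee\dots\vee\lambda^{(m)}},\qquad y_{\boldsymbol\lambda'}=\tilde\pi_c\,y_{\lambda^{(m)\prime}\vee\dots\vee\lambda^{(1)\prime}},$$
and $\vee$ denotes concatenation. Now $w_{\boldsymbol\lambda}$ is $w_c$ followed by $(w_{\lambda^{(k)}})_k\in\mathfrak S_c$, with lengths adding. The commutation rules above therefore give
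$$z_{\boldsymbol\lambda}=v_c\,(z_{\lambda^{(1)}}\otimes\dots\otimes z_{\lambda^{(m)}}).\tag{1.4}$$

**(1.5) Definition.** An $R$-submodule $M$ of an $\mathbf H$-module $V$ is *primitive of type $c$* if $M\mathcal H_c\subseteq M$ and $M(L_p-u_k)=0$ whenever $p=\min B_k$. The sum $V^c$ of all such $M$ is again primitive. We say that $V$ is *induced from* the primitive subspace $M$ if $V=\bigoplus_{d\in\mathcal D_c}MT_d$, that is, if $V=M\otimes_{\mathcal H_c}\mathcal H$ as an $\mathcal H$-module.

On a primitive subspace, the $\mathcal H_c$-action determines the action of every $L_i$. Indeed, for $i\in B_k$ and $p=\min B_k$, the recursion defining $L_i$ gives
$$xL_i=u_k\,xJ_i\quad(x\in M),\qquad J_i=q^{p-i}T_{i-1}\cdots T_pT_p\cdots T_{i-1}\in\mathcal H_c.\tag{1.6}$$

**(1.7) Lemma.** *Let $M\subseteq V$ be primitive of type $c$.*

(a) *$M\mathcal H$ is an $\mathbf H$-submodule of $V$.*

(b) *If $V$ is induced from $M$, then for every $\mathbf H$-module $W$, restriction to $M$ is an isomorphism*
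$$\operatorname{Hom}_{\mathbf H}(V,W)\cong\operatorname{Hom}_{\mathcal H_c}(M,W^c).$$

*In particular, modules induced from isomorphic primitive subspaces of the same type are isomorphic.*

*Proof.* By (1.2), $T_wT_0\in\sum_kL_k\mathcal H$. Together with (1.6), this gives (a).

An $\mathbf H$-homomorphism carries $M$ into $W^c$ and is determined by its values on $M$. Conversely, an $\mathcal H_c$-homomorphism $M\to W^c$ extends to an $\mathcal H$-homomorphism $V\to W$. By (1.6) it commutes with each $L_k$ on $M$. Since $T_wT_0\in\sum_kL_k\mathcal H$, the extension commutes with $T_0$. ∎

## 2. The standard basis

**(2.1) Lemma.** *Let $c$ be a type.*

(a) *If $p=\min B_j$, then $v_c(L_p-u_j)=0$.*

(b) *The map $h\mapsto v_ch$ is injective on $\mathcal H$.*

*Proof.* (a) Put $a=r-p+1$. The elements
$$F=\prod_{i\le a}\prod_{k>j}(L_i-u_k),\qquad G=\prod_{i\le p}\prod_{k\le j}(L_i-u_k)$$
are factors of $\pi_c$ and $\tilde\pi_c(L_p-u_j)$ respectively. So it suffices to show that $FT_{w_c}G=0$.

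Write $T_{w_c}=T_xT_dT_y$, where $x\in\mathfrak S_{(a,r-a)}$, $y\in\mathfrak S_{(p,r-p)}$, and $d$ is shortest in its double coset. Then $T_x$ commutes with $F$, and $T_y$ with $G$. Since $a+p>r$, the permutation $d$ sends some element of $[1,a]$ into $[1,p]$. Since $d$ is increasing on $[1,a]$ and $d^{-1}$ is increasing on $[1,p]$, it follows that $d$ fixes $1$. Thus $T_d$ commutes with $L_1$. Hence $FT_dG$ contains the factor $\prod_k(L_1-u_k)=0$.

(b) Let $\mathbf H_{\le n}$ be the span of the basis elements $L^\gamma T_w$ with $|\gamma|\le n$. It is an $\mathcal H$-bimodule by (1.1). Also $T_0\mathbf H_{\le n}\subseteq\mathbf H_{\le n+1}$, and therefore $L_i\mathbf H_{\le n}\subseteq\mathbf H_{\le n+1}$ for all $i$. Put $\delta=(m-1,\dots,m-1)$ and $K=\mathbf H_{\le|\delta|-1}$, so that $\mathbf H=L^\delta\mathcal H\oplus K$. It is enough to show that $v_c\in L^\delta h+K$ for a unit $h\in\mathcal H$.

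Since $L_1^{\gamma_1}\cdots L_k^{\gamma_k}\in\mathbf H_m^k\subseteq\mathbf H_{\le k(m-1)}$, we have, for $\gamma\in\mathbb N^r$,
$$L^\gamma\in K\quad\text{if }|\gamma|=|\delta|\text{ and }\gamma_1+\dots+\gamma_k>k(m-1)\text{ for some }k.\tag{$*$}$$
Put $\beta_i=c_i-1$, and let $\bar\beta$ be the reverse of $\beta$. Taking the leading terms of $\pi_c$ and $\tilde\pi_c$ gives
$$v_c\equiv L^{\delta-\bar\beta}\,T_{w_c}L^\beta\pmod K.$$

Let $P$ be the convex hull of the rearrangements of $\beta$, with these vertices removed. It is convex and $\mathfrak S_r$-stable. By (1.1), $T_iL^\gamma$ involves only monomials whose exponents lie on the segment from $\gamma$ to $\gamma s_i$. Hence $Q=\sum_{\gamma\in P\cap\mathbb N^r}L^\gamma\mathcal H$ is stable under left multiplication by $\mathcal H$. If $\gamma$ is a vertex and $\gamma_i>\gamma_{i+1}$, then (1.1) also gives
$$T_iL^\gamma\equiv L^{\gamma s_i}(T_i-q+1)=L^{\gamma s_i}\,qT_i^{-1}\pmod Q.$$
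The inversions of $w_c$ are exactly the pairs with different letters. So this congruence applies at each step as $L^\beta$ is moved through a reduced expression for $T_{w_c}$. We obtain $T_{w_c}L^\beta\in L^{\bar\beta}h+Q$, with $h$ a unit of $\mathcal H$.

Finally, $\bar\beta$ is weakly increasing. So every partial sum of a point $\gamma\in P$ is at least the corresponding partial sum of $\bar\beta$, and one of these inequalities is strict because $\gamma\ne\bar\beta$. By $(*)$, $L^{\delta-\bar\beta}Q\subseteq K$. ∎

**(2.2) Corollary.** *For every right ideal $U$ of $\mathcal H_c$, the module $v_cU\mathbf H$ is induced from the primitive subspace $v_cU\cong U$ of type $c$.*

*Proof.* Since $v_cU\subseteq\mathcal Hv_c$, it is primitive by (2.1a). By (1.7a), $v_cU\mathbf H=v_cU\mathcal H$. By (2.1b), this is isomorphic to $U\mathcal H=\bigoplus_{d\in\mathcal D_c}UT_d$. ∎

The level $1$ basis theorem is due to Dipper and James [DJ, (5.6)].

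**(2.3) Theorem.** *For a partition $\mu$, the module $S^\mu$ is $R$-free with basis $\{z_\mu T_w\mid \mathbf t_\mu w\text{ is standard}\}$.*

**(2.4) Standard Basis Theorem.** *Let $\boldsymbol\lambda$ have type $c$. Then $S^{\boldsymbol\lambda}$ is induced from the primitive subspace $z_{\boldsymbol\lambda}\mathcal H_c\cong\bigotimes_kS^{\lambda^{(k)}}$. It is $R$-free with basis $\{z_{\boldsymbol\lambda}T_w\mid\mathbf t_{\boldsymbol\lambda}w\text{ is standard}\}$.*

*Proof.* Since the $S^{\lambda^{(k)}}$ are $R$-free, their tensor product is the right ideal of $\mathcal H_c$ generated by $\bigotimes_kz_{\lambda^{(k)}}$. Apply (1.4) and (2.2). For $x\in\mathfrak S_c$ and $d\in\mathcal D_c$, the tableau $\mathbf t_{\boldsymbol\lambda}xd$ is standard exactly when $\mathbf t_{\boldsymbol\lambda}x$ is, because $d$ is increasing on each block. The basis now follows from (2.3). ∎

## 3. Branching rules: the ordinary case

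Write $\boldsymbol\lambda_{\mathfrak n}$ for the result of deleting a removable node $\mathfrak n$ from $\boldsymbol\lambda$. List the removable nodes as $\mathfrak n_1,\dots,\mathfrak n_N$, from the first component to the last, and from top to bottom in each component. Let $i_t$ be the entry of $\mathbf t_{\boldsymbol\lambda}$ at $\mathfrak n_t$. With this notation, the level $1$ rule is the following [Jo, 3.4].

**(3.1) Theorem.** *For a partition $\mu$ of $n$, the submodules $\sum_{s\le t}z_\mu T_{i_s,n}\mathcal H(n-1)$, $0\le t\le N$, form a filtration of $S^\mu$ whose $t$-th section is isomorphic to $S^{\mu_{\mathfrak n_t}}$.*

**(3.2) Branching Theorem.** *Put $\boldsymbol M_t=\sum_{s\le t}z_{\boldsymbol\lambda}T_{i_s,r}\mathbf H_m^{r-1}$. Then*
$$0=\boldsymbol M_0\subset\boldsymbol M_1\subset\dots\subset\boldsymbol M_N=S^{\boldsymbol\lambda},\qquad \boldsymbol M_t/\boldsymbol M_{t-1}\cong S^{\boldsymbol\lambda_{\mathfrak n_t}}.$$

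*Proof.* Let $c$ be the type of $\boldsymbol\lambda$, and put $M=z_{\boldsymbol\lambda}\mathcal H_c$. Sorting the rearrangements of $c$ by their last letter, we get from (2.4)
$$S^{\boldsymbol\lambda}=\bigoplus_jV_j,\qquad V_j=\bigoplus_{d\in\mathcal D_{c-j}}MT_{e_j,r}T_d=MT_{e_j,r}\mathcal H(r-1).$$
Put $V_{<j}=\bigoplus_{k<j}V_k$. If $i\in B_k$, then $MT_{i,r}=MT_{e_k,r}$. Hence $V_{<j}$ contains $MT_{i,r}\mathcal H(r-1)$ for every $i>e_j$.

Suppose that $\mathfrak n_t$ lies in component $j$, and put $e=e_j$ and $\boldsymbol\rho=\boldsymbol\lambda_{\mathfrak n_t}$. Applying (3.1) to the $j$-th tensor factor of $M$ gives $\mathcal H_{c-j}^\sharp$-submodules $U'\subset U$ of $M$ with
$$U=U'+z_{\boldsymbol\lambda}T_{i_t,e}\mathcal H_{c-j}^\sharp,\qquad U/U'\cong\bigotimes_kS^{\rho^{(k)}}.$$
Define $F_0=0$ and
$$F_t=V_{<j}\oplus\bigoplus_{d\in\mathcal D_{c-j}}UT_{e,r}T_d.$$
Then $F_N=S^{\boldsymbol\lambda}$, and $F_{t-1}$ is given by the same formula with $U'$ in place of $U$. By (1.3), $F_t=F_{t-1}+z_{\boldsymbol\lambda}T_{i_t,r}\mathcal H(r-1)$.

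Assume inductively that $F_{t-1}=\boldsymbol M_{t-1}$. Let $p$ be the first position of a letter $k$ in $c-j$. If $p<e$, then $p=\min B_k$ and $L_p$ commutes with $T_{e,r}$. If $p\ge e$, then $p+1=\min B_k$, and (1.1) gives
$$T_{e,r}L_p=L_{p+1}T_{e,r}-(q-1)L_{p+1}T_{p+1,r}T_{e,p}.$$
In both cases $MT_{e,r}(L_p-u_k)\subseteq V_{<j}$.

The image of $UT_{e,r}$ in $S^{\boldsymbol\lambda}/F_{t-1}$ is therefore primitive of type $c-j$, and it is isomorphic to $U/U'$. By (1.7a), $F_t$ is an $\mathbf H_m^{r-1}$-submodule, so $F_t=\boldsymbol M_t$. By construction, $F_t/F_{t-1}$ is induced from this primitive subspace. It is thus isomorphic to $S^{\boldsymbol\rho}$, by (2.4) and (1.7b). ∎

## 4. Branching rules: the modular case

From now on $R$ is a field, modules are finite dimensional, and
$$f_{m,r}=\prod_{i<j}\ \prod_{|y|<r}(u_iq^y-u_j)\ne0.\tag{4.1}$$
This implies $f_{m,r-1}\ne0$. Let $l$ be the least positive integer with $1+q+\dots+q^{l-1}=0$, and put $l=\infty$ if there is none. A partition is *$l$-regular* if no nonzero part occurs $l$ or more times. An $m$-partition is $l$-regular if all its components are. We allow $q=1$, $l>r$, and a parameter $u_k=0$.

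Put $g_{k,t}(X)=\prod_{|y|\le t}(X-u_kq^y)$. If $M$ is primitive of type $c$, then
$$M\,g_{k,t}(L_i)=0\qquad\text{for }i=t+\min B_k\in B_k.\tag{4.2}$$
To see this, note that over $\mathbb Q(q)$ the Jucys–Murphy element $J_i$ of (1.6) is diagonal in the seminormal form, with eigenvalues among the $q^y$, $|y|\le t$ [M1, Chapter 3]. So $\prod_{|y|\le t}(J_i-q^y)=0$ over $\mathbb Z[q^{\pm1}]$, and hence over $R$. Now apply (1.6).

The next proposition is the main step. In it, $V^b$ refers to the restriction of $V$ to $\mathbf H_m^s$.

**(4.3) Proposition.** *Let $V$ be induced from a primitive subspace $M$ of type $c$. Let $b$ be a type of length $s\in\{r-1,r\}$.*

(a) *If $b=c$, then $V^b=M$.*

(b) *If $b=c-j$, then $V^b\cong M$ as $\mathcal H_b$-modules, where $\mathcal H_b$ acts on $M$ through $\sharp$.*

(c) *In all other cases $V^b=0$.*

*Proof.* Let $n_k$ be the number of occurrences of $k$ in $b$, and put
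$$\theta=\prod_{i=1}^s\ \prod_{k\ne b_i}g_{k,n_k}(L_i).$$
This is symmetric in each block of $b$, so it commutes with $\mathcal H_b$. Let $j\neq k$, $|x|<n_j$ and $|y|\le n_k$. Then $|x-y|<n_j+n_k\le r$, so $u_jq^x\ne u_kq^y$ by (4.1). Consequently:

$(\dagger)$ $\theta$ is invertible on any space on which each $L_i$, $i\le s$, has its eigenvalues among the $u_{b_i}q^x$ with $|x|<n_{b_i}$.

By (4.2), this applies to $V^b$.

Filter $V$ by the subspaces
$$V_n=\bigoplus_{d\in\mathcal D_c,\ \ell(d)\le n}MT_d=\sum_{\ell(w)\le n}MT_w.$$
Call the image of $MT_d$ in $V_{\ell(d)}/V_{\ell(d)-1}$ the *layer* of $d$. By (1.2), the $L_i$ preserve the filtration and each layer, and $L_i$ acts on the layer of $d$ as $L_{(i)d^{-1}}$ acts on $M$. Suppose that position $i$ of $cd$ carries the letter $k$, and that $k$ occurs $t$ times before it. Then $g_{k,t}(L_i)$ kills this layer, by (4.2). There are two possibilities.

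* *The word $cd$ begins with $b$.* Then $\theta$ is invertible on the layer, by $(\dagger)$.
* *The word $cd$ first differs from $b$ in a position $i\le s$*, where it has a letter $k\ne b_i$. Then $t\le n_k$. So $g_{k,t}(L_i)$ is a factor of $\theta$, and $\theta$ kills the layer.

By Fitting's lemma, $V=\ker\theta^n\oplus V\theta^n$ for large $n$, and the projection $\varepsilon$ onto $V\theta^n$ is a polynomial in $\theta$. It is the identity on layers of the first kind and zero on the others. Since $\theta$ is invertible on $V^b$, we have $V^b\subseteq V\varepsilon$.

In case (c), no rearrangement of $c$ begins with $b$. So $\varepsilon=0$ and $V^b=0$.

In cases (a) and (b), exactly one word $cd$ begins with $b$, and $T_d$ is $1$ or $T_{e_j,r}$ respectively. Thus the idempotent $\varepsilon$ has rank $\dim M$ and kills $V_{\ell(d)-1}$. The map
$$\varphi:M\to V\varepsilon,\qquad x\mapsto xT_d\,\varepsilon,$$
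is injective, because $\varphi(x)\equiv xT_d$ modulo $V_{\ell(d)-1}$. It is therefore bijective, and it is $\mathcal H_b$-linear by (1.3).

If $p$ is the first position of $k$ in $b$, then $(p)d^{-1}=\min B_k$. Hence $xT_dL_p\in u_kxT_d+V_{\ell(d)-1}$, and applying $\varepsilon$ gives $\varphi(x)L_p=u_k\varphi(x)$. So $V\varepsilon$ is primitive of type $b$, and $V^b=V\varepsilon=\varphi(M)$. In case (a), this space contains $M$ and so equals $M$. ∎

For an $l$-regular partition $\mu$ of $n$, put $\zeta_\mu=y_{\mu'}T_{w_\mu^{-1}}z_\mu$ and $D^\mu=\zeta_\mu\mathcal H(n)$. The module $D^\mu$ is absolutely simple and is isomorphic to the head of $S^\mu$. The $D^\mu$ form a complete set of non-isomorphic simple $\mathcal H(n)$-modules ([DJ], [J, 8.1]). For an $l$-regular $m$-partition $\boldsymbol\lambda$ of type $c$, put
$$D^{\boldsymbol\lambda}=v_c\,(\zeta_{\lambda^{(1)}}\otimes\dots\otimes\zeta_{\lambda^{(m)}})\,\mathbf H.$$
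This is the module of [DR2, (4.9)], with $v_c$ moved to the left. By (2.2), it is induced from $\bigotimes_kD^{\lambda^{(k)}}$.

**(4.4) Theorem.** *The $D^{\boldsymbol\lambda}$, with $\boldsymbol\lambda$ an $l$-regular $m$-partition of $r$, form a complete set of non-isomorphic simple $\mathbf H$-modules. Each has endomorphism ring $R$.*

*Proof.* By (1.7b) and (4.3), $\operatorname{Hom}_{\mathbf H}(D^{\boldsymbol\mu},D^{\boldsymbol\lambda})$ consists of the scalars if $\boldsymbol\mu=\boldsymbol\lambda$, and is zero otherwise.

Let $W$ be any nonzero $\mathbf H$-module. Choose a type $c$ with $W\tilde\pi_c\ne0$ and $\sum_ic_i$ maximal. This is possible because $\tilde\pi_{(1,\dots,1)}=1$. Let $p=\min B_j$. If $j=m$, then $p=1$ and $\tilde\pi_c(L_p-u_j)=0$. If $j<m$, then $\tilde\pi_c(L_p-u_j)=\tilde\pi_{c^+}$, where $c^+$ is the type obtained by raising $c_p$ by one, and this element kills $W$ by maximality.

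Thus $W\tilde\pi_c$ is primitive and nonzero. It contains a simple $\mathcal H_c$-module, necessarily of the form $\bigotimes_kD^{\mu^{(k)}}$. By (1.7b), there is a nonzero homomorphism $D^{\boldsymbol\mu}\to W$.

If $W$ is a submodule of $D^{\boldsymbol\lambda}$, this homomorphism is a nonzero scalar, so $W=D^{\boldsymbol\lambda}$. Hence every $D^{\boldsymbol\lambda}$ is simple. Taking $W$ to be any simple module shows that there are no others. ∎

The *residue* of a node $(i,j)$ of a partition is $j-i$ modulo $l$. A removable node $\mathfrak n$ is *normal* if the addable nodes $\mathfrak m$ of the same residue above $\mathfrak n$ can be matched injectively with removable nodes of that residue, each $\mathfrak m$ being matched with a node strictly between $\mathfrak m$ and $\mathfrak n$. It is *good* if it is the lowest normal node of its residue. The level $1$ rule is due to Kleshchev [K] for $q=1$ and to Brundan [B, 2.5–2.6] in general.

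**(4.5) Theorem.** *Let $\mu$ and $\nu$ be $l$-regular partitions of $n$ and $n-1$. Then $\operatorname{Hom}_{\mathcal H(n-1)}(S^\nu,D^\mu)$ is one-dimensional if $\nu=\mu_{\mathfrak n}$ for a normal node $\mathfrak n$, and is zero otherwise. The same holds with $D^\nu$ in place of $S^\nu$ and "good" in place of "normal". If $\mathfrak n$ is good, then $\mu_{\mathfrak n}$ is $l$-regular.*

For an $m$-partition, give the node $(i,j)$ of component $k$ the residue $(k,\ j-i\bmod l)$. A node is then normal or good exactly when it is so in its own component.

When $q\ne1$ and the $u_k$ are nonzero, the scalar residues $q^{j-i}u_k$ of [DR2] give the same normal and good nodes. Indeed, the contents $j-i$ of a removable node and of an addable or removable node in another component differ by less than $r$. So their scalar residues differ, by (4.1). In the degenerate cases, we read the residues of [DR2] as the pairs above, which is the componentwise description used there.

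**(4.6) Modular Branching Theorem.** *Assume (4.1). Let $\boldsymbol\lambda$ and $\boldsymbol\rho$ be $l$-regular $m$-partitions of $r$ and $r-1$. Then*
$$\text{(a)}\quad\operatorname{Hom}_{\mathbf H_m^{r-1}}(S^{\boldsymbol\rho},D^{\boldsymbol\lambda})\cong\begin{cases}R&\text{if }\boldsymbol\rho=\boldsymbol\lambda_{\mathfrak n}\text{ for a normal node }\mathfrak n,\\0&\text{otherwise;}\end{cases}$$
$$\text{(b)}\quad\operatorname{Hom}_{\mathbf H_m^{r-1}}(D^{\boldsymbol\rho},D^{\boldsymbol\lambda})\cong\begin{cases}R&\text{if }\boldsymbol\rho=\boldsymbol\lambda_{\mathfrak n}\text{ for a good node }\mathfrak n,\\0&\text{otherwise.}\end{cases}$$
*The socle of the restriction of $D^{\boldsymbol\lambda}$ to $\mathbf H_m^{r-1}$ is $\bigoplus_{\mathfrak n\ \mathrm{good}}D^{\boldsymbol\lambda_{\mathfrak n}}$.*

*Proof.* Let $X$ stand for $S$ or $D$, and let $b$ and $c$ be the types of $\boldsymbol\rho$ and $\boldsymbol\lambda$. The module $X^{\boldsymbol\rho}$ is induced from $\bigotimes_kX^{\rho^{(k)}}$. By (1.7b) and (4.3), the space $\operatorname{Hom}_{\mathbf H_m^{r-1}}(X^{\boldsymbol\rho},D^{\boldsymbol\lambda})$ vanishes unless $b=c-j$ for some $j$. In that case it is isomorphic to
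$$\operatorname{Hom}_{\mathcal H_b}\Big(\bigotimes_kX^{\rho^{(k)}},\ \bigotimes_kD^{\lambda^{(k)}}\Big)\cong\bigotimes_k\operatorname{Hom}_{\mathcal H(|\rho^{(k)}|)}\big(X^{\rho^{(k)}},D^{\lambda^{(k)}}\big).$$
For $k\ne j$, the $k$-th factor is $R$ if $\rho^{(k)}=\lambda^{(k)}$ and zero otherwise, because $X^{\rho^{(k)}}$ has head $D^{\rho^{(k)}}$. The $j$-th factor is given by (4.5). This proves (a) and (b). The description of the socle follows from (b) and from (4.4) for $\mathbf H_m^{r-1}$. ∎

**(4.7) Remark.** In [DR2, (4.2)], the simple modules are first written as $y_{\boldsymbol\lambda'}T_{w_{\boldsymbol\lambda}^{-1}}z_{\boldsymbol\lambda}\mathbf H$. These are isomorphic to the modules above. Put $w=w_c$, $\zeta=\bigotimes_k\zeta_{\lambda^{(k)}}$ and $v'=\tilde\pi_cT_{w^{-1}}\pi_c$. The commutation rules of Section 1 give
$$y_{\boldsymbol\lambda'}T_{w_{\boldsymbol\lambda}^{-1}}z_{\boldsymbol\lambda}=\tilde\pi_cT_{w^{-1}}\cdot v_c\zeta=v'\zeta'T_w\tilde\pi_c,\qquad\zeta'=T_w\zeta T_w^{-1}.$$
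The first equality shows that the module is a homomorphic image of the simple module $D^{\boldsymbol\lambda}$. So we only need its generator to be nonzero.

Now $v'$ is the element $v_{c'}$ for the reversed parameters $u_m,\dots,u_1$ and the type $c'_i=m+1-\bar c_i$. Moreover $0\ne\zeta'\in\mathcal H_{c'}$. By (2.2), $v'\zeta'T_w$ has nonzero image in the layer of $w$ in $v'\mathbf H$. On that layer, each $L_i$ has its eigenvalues among the $u_{c_i}q^x$ with $|x|<|B_{c_i}|$. So $\tilde\pi_c$ is invertible there by (4.1), and the generator is nonzero.
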